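\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\mathop{\rm Op}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{On the appearance of time for arbitrary states\\ in the classical limit of quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schr\"odinger equation for matter is usually extracted from quantum gravity by assuming a WKB form of the wave function of the Universe. The Wheeler--DeWitt theory, the reference fluid approach and the extended phase space approach then lead to different equations, each with its own additional assumptions. We remove the WKB assumption for a closed isotropic model with a cosmological constant $\Lambda$ and a conformally coupled scalar field of any mass. We prove that, as the squared Planck mass $M$ tends to infinity, every limit of solutions with energy at most of order $M$ is a mixture of classical histories, along which the quantum modes obey the Schr\"odinger equation. Back reaction and turning points are included, and the number of modes tends to infinity. Energy that escapes to high modes acts exactly as radiation of non-negative density. For $\Lambda\le0$, every such history is a limit of exact solutions of the Wheeler--DeWitt equation. For finitely many quantum modes, we also find the correction of order $1/M$ for an arbitrary state and an arbitrary clock, with a remainder $\cO(1/M^2)$. It is Hermitian and, for a suitable clock, finite at turning points. It is the same in the three approaches, apart from the classical gravitational effect of the energy of the reference frame.
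\end{abstract}

\section{Introduction}
Before a quantum theory of gravity can be compared with observations, it has to reproduce quantum field theory in a classical spacetime. The standard argument \cite{LR,Banks} writes a solution of the Wheeler--DeWitt equation as a rapidly oscillating gravitational factor times a wave function of matter. Time is introduced along the gradient of the phase. Kiefer and Singh \cite{KS} continued this expansion in the inverse squared Planck mass $1/M$ and obtained quantum gravitational corrections to the Schr\"odinger equation. These were later applied to the cosmic microwave background \cite{KK}.

Time can also be supplied by a reference frame. Maniccia and Montani \cite{MM} used the Kucha\v r--Torre fluid \cite{KT} for this purpose, and in the extended phase space approach \cite{SSV} a temporal equation is present from the outset. Ayala O\~na, Kislyakova and Shestakova \cite{AKS} compared the three approaches for a closed isotropic model. They obtained different equations in the order $1/M$ and found that each of them needs additional assumptions. They also observed that the leading action of their model is imaginary.

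Much is known about a single WKB branch. Kiefer and Wichmann \cite{KW} discussed higher orders. Chataignier and Kr\"amer \cite{CK} and Chataignier \cite{Chat} showed, by a formal expansion, that the first correction is unitary in a suitable inner product. Semi\~ao and Chataignier \cite{SC} related the construction to interacting quantum clocks. However, the restriction to a branch is itself disputed. Barbour \cite{Barbour} asked why a real equation should select one complex exponential, and Chua and Callender \cite{CC} argued that the approximations presuppose time. Recently Anastopoulos \cite{Anas} stressed that the derivation covers only states with a well-defined phase. Rosati and Cacciatori \cite{RC} showed that WKB time loses control at a turning point, even when matter behaves adiabatically there.

The Wigner function offers a description without branches. It has been used in quantum cosmology for a long time \cite{Hall,HL}, also together with the Born--Oppenheimer factorization \cite{KTV}. Its rigorous counterpart is the theory of Wigner measures. Operator-valued measures and their transport were studied in \cite{Gerard,GMMP}, and measures for infinitely many modes in \cite{AN}. The closest mathematical work is that of Correggi, Falconi and Olivieri \cite{CFO} on a quantum system driven by a field which becomes classical. We borrow these notions. In \cite{AN,CFO}, however, a unitary evolution in an external time is given. Here we have only an indefinite constraint and local bounds on its solutions.

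In the present paper we derive the Schr\"odinger equation, and its first correction, without any ansatz for the wave function. In Section 2 we bring the equations of the three approaches to one form. In Section 3 we construct the classical limit of an arbitrary sequence of solutions, and in Section 4 we prove that it consists of classical histories with Schr\"odinger evolution on them (Theorem 1). In Section 5 we prove the converse for $\Lambda\le0$ (Theorem 2). The correction of order $1/M$ is obtained in Section 6 (Theorem 3), and Section 7 contains the conclusions.

\section{The model and the equations of the three approaches}
We use the closed isotropic model of \cite{AKS}, with lapse $N$ and scale factor $a$, and add a cosmological constant $\Lambda$ and a mass $m\ge0$ of the scalar field. We put $\hbar=1$ and $\eps=1/M$. The rescaled field $a\phi$ is expanded in harmonics on the three-sphere, with amplitudes $x_k$ and frequencies $\lambda_1\le\lambda_2\le\dots$; each positive integer $l$ occurs $l^2$ times among the $\lambda_k$. With $x_k=(b_k+b_k^\dagger)/\sqrt{2\lambda_k}$, the Hamiltonian of the first $n$ modes is
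\begin{equation}
h(a)=K+\tfrac12m^2a^2\Phi,\qquad
K=\sum_{k\le n}\lambda_kb_k^\dagger b_k,\qquad
\Phi=\sum_{k\le n}:\!x_k^2\!:\,.
\end{equation}
In Sections 3 and 4 the cutoff is removed together with the classical limit, in any way such that
\begin{equation}\label{cut}
\eps\to0,\qquad n\to\infty,\qquad \eps\ln n\to0 .
\end{equation}
This allows cutoffs far above the Planck scale. For $m=0$ no cutoff is needed.

Let the gauge be $N=f(a)$, with $f$ smooth and positive, and put $w=a/f$. The equation of the extended phase space approach \cite{AKS} becomes
\begin{equation}\label{eps}
iw\frac{\partial\Psi}{\partial t}
=\frac1{2M}\left(\frac{\partial^2\Psi}{\partial a^2}-\frac{w'}{2w}\frac{\partial\Psi}{\partial a}\right)-MV\Psi+h\Psi,
\qquad V=\frac{a^2}2-\frac{\Lambda a^4}6 .
\end{equation}
The reference fluid approach corresponds to $f=1$. The Wheeler--DeWitt equation corresponds to $f=1$ and $\partial\Psi/\partial t=0$. The substitution $\Psi=w^{1/4}u$ turns (\ref{eps}) into
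\begin{equation}\label{P}
\cP u=0,\qquad
\cP=-\tfrac12\hat p^2-V(a)-w(a)\hat e+\eps h(a)+\tfrac12\eps^2q(a),
\end{equation}
where $\hat p=-i\eps\partial_a$, $\hat e=i\eps\partial_t$ and $q=w''/(4w)-5w'^2/(16w^2)$. We shall use only that $q$ is smooth and real, so the factor ordering plays no role.

We need one estimate for the high modes. Let $K_{>r}$ and $\Phi_{>r}$ be the parts of $K$ and $\Phi$ with $k>r$, and put
\[
\|u\|_r^2=\|u\|^2+\eps\|K_{>r}^{1/2}u\|^2,\qquad L_n=\sum_{k\le n}\lambda_k^{-3}=\cO(\ln n).
\]
Since $\|b^\dagger u\|\le\|bu\|+\|u\|$, we have for each mode
\[
|\langle u,:\!x^2\!:v\rangle|\le\frac2\lambda\|bu\|\|bv\|+\frac1{2\lambda}\big(\|u\|\|bv\|+\|bu\|\|v\|\big).
\]
Summing over the modes and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{tail}
\eps|\langle u,\Phi_{>r}v\rangle|\le
\frac{2\eps}{\lambda_{r+1}^2}\|K_{>r}^{1/2}u\|\|K_{>r}^{1/2}v\|+(\eps L_n)^{1/2}\|u\|_r\|v\|_r .
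\end{equation}
The coefficient of the last term tends to zero by (\ref{cut}).

\section{The classical limit of an arbitrary solution}
Let $D$ be an open subset of the half-plane of $(t,a)$ with $a>0$. Consider a sequence of weak solutions of (\ref{P}) in $D$, with parameters obeying (\ref{cut}). We call it {\em admissible} if, for every compact $\Omega\subset D$,
\begin{equation}\label{adm}
\int_\Omega\Big(\|u\|^2+\|\hat pu\|^2+\|\hat eu\|^2+\eps\|K^{1/2}u\|^2\Big)\,dt\,da\le C_\Omega
\end{equation}
uniformly along the sequence. Thus the energies of matter and of the frame are at most of order $M$. On a bounded region, any solutions of finite energy can be multiplied by constants so that (\ref{adm}) holds. Nothing is assumed about their phase, factorization or coherence.

Choose a finite set $J$ of modes whose quantum state we wish to follow; it may be empty. Their Hamiltonian is denoted by $h_J(a)$. The other modes may be excited macroscopically, so we describe them by $\hat X_k=\sqrt\eps\,x_k$ and $\hat Y_k=-i\sqrt\eps\,\partial/\partial x_k$. The phase space $\Gamma$ consists of the points $z=(t,e,a,p,(X_k,Y_k)_{k\notin J})$ with $(t,a)\in D$ and
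\[
\cK(z)=\tfrac12\sum_k(Y_k^2+\lambda_k^2X_k^2)<\infty .
\]
The field variables form a Hilbert space with the norm $(2\cK)^{1/2}$. The canonical pairs are $(a,p)$, $(t,-e)$ and $(X_k,Y_k)$, and the sign of the Poisson bracket is fixed by $\{p,a\}=1$. The classical constraint function
\begin{equation}\label{c}
c=-\tfrac12p^2-V-we+\cK+\tfrac12m^2a^2\sum_kX_k^2
\end{equation}
generates a local flow $\phi_\eta$:
\begin{equation}\label{flow}
\begin{gathered}
\dot a=-p,\qquad \dot p=V'+ew'-m^2a\sum_kX_k^2,\qquad \dot t=w,\qquad \dot e=0,\\
\dot X_k=Y_k,\qquad \dot Y_k=-(\lambda_k^2+m^2a^2)X_k .
\end{gathered}
\end{equation}
At this stage $\eta$ is only a parameter. The system (\ref{flow}) is a norm-preserving rotation of the modes plus a smooth vector field, which is bounded with its derivative when $a$ stays in a compact set and $p,e,\cK$ are bounded. Hence the flow is differentiable, with a bounded derivative on such sets for short times. For $r\ge\max J$, let $\pi_r$ set the modes with $k>r$ to zero. The finite-dimensional space $\Gamma_r=\pi_r\Gamma$ is invariant under the flow. We write $c_r=c\circ\pi_r$.

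A {\em test observable} is a smooth compactly supported function $A$ on some $\Gamma_r$, whose values are matrices of a fixed finite size in the occupation number basis of the modes $J$. Let $\Op(A)$ be its Weyl quantization with Planck constant $\eps$, acting as the identity on the modes $k>r$. We define
\begin{equation}
\langle A\rangle=\langle\zeta u,\Op(A)\,\zeta u\rangle ,
\end{equation}
where $\zeta\in C_0^\infty(D)$ equals $1$ near the projection of the support of $A$. We use the following standard facts (\cite{Zw}, Chapters 4 and 5), which hold equally for matrix symbols.
\begin{itemize}
\item[(i)] $\Op(A)\Op(B)=\Op\big(AB+\frac{\eps}{2i}\{A,B\}\big)+\cO(\eps^2)$, also when one factor grows polynomially. If one symbol is scalar, the remainder in the commutator is $\cO(\eps^3)$.
\item[(ii)] $\|\Op(A)\|\le\sup\|A\|+o(1)$, and $\Op(A)\ge-C\eps$ if $A\ge0$.
\item[(iii)] $\Op(A)$ is $\cO(\eps^\infty)$ on functions whose support in $(t,a)$ is separated from that of $A$.
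\end{itemize}
By (iii), the choice of $\zeta$ is immaterial, and
\begin{equation}\label{loc}
\Op(A)\cP\zeta u=\Op(A)[\cP,\zeta]u=\cO(\eps^\infty).
\end{equation}
We may change $w$ and $q$ outside the support of $\zeta$ so that they are bounded, with all derivatives, on the whole line.

By (ii), the functionals $A\mapsto\langle A\rangle$ are bounded and asymptotically positive. Along a diagonal subsequence they converge for all $r$, and the limits are given by measures $\nu_r$ on $\Gamma_r$ with values in the positive trace class operators \cite{Gerard,Zw}. The bound (\ref{adm}) controls the second moments of $p,e,X_k,Y_k$. Therefore no weight escapes to infinity in these variables, and $\nu_{r+1}$ projects onto $\nu_r$. Kolmogorov's theorem gives one measure $\nu$ with these projections. By (\ref{adm}), $1+p^2+e^2+\cK$ is integrable over compact subsets of $D$, so $\nu$ is concentrated on $\Gamma$. Writing $\nu=\rho\,\mu$ with $\mu=\Tr\nu$, we have
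\begin{equation}\label{lim}
\langle A\rangle\to\int_\Gamma\Tr\big(\rho(z)A(\pi_rz)\big)\,d\mu(z),
\end{equation}
where $\rho(z)$ is a density matrix of the modes $J$. If the mean occupation numbers of these modes are locally bounded, finite matrices approximate the identity uniformly in $\eps$. In that case no probability is lost: $\|u\|^2dt\,da$ converges weakly to the projection of $\mu$ on $D$.

We now find the support of $\mu$. For fixed $r$,
\begin{equation}\label{split}
\cP=\Op(c_r)+\eps h_J(a)+\eps K_{>r}+\tfrac12m^2a^2\,\eps\Phi_{>r}+\eps s_r(a),
\end{equation}
where the function $s_r$ collects $q$ and the normal ordering constants, and is bounded in $C^\infty$ on compact sets. The operators $K_{>r}$ and $\Phi_{>r}$ commute with $\Op(A)$. Hence (i) gives
\begin{equation}\label{comm}
\frac i\eps[\cP,\Op(A)]=\Op({\cal L}A)-m^2\Op(a\,\partial_pA)\,\eps\Phi_{>r}+\cO(\eps),
\end{equation}
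where
\[
{\cal L}A=\{c_r,A\}+i[h_J,A].
\]
The term with $\Phi_{>r}$ is exact, since $a^2$ is quadratic.

Take $A=FB$, with a real function $F$ and a constant matrix $B$, and put $v=\Op(A)\zeta u$. By (\ref{loc}), (\ref{comm}) and (\ref{tail}), $\langle v,\cP v\rangle=\cO(\eps)$. Substituting (\ref{split}) and using (\ref{tail}) once more, we obtain
\begin{equation}\label{defect}
\limsup\left|\int F^2c_r\Tr(B\rho B^\dagger)\,d\mu+\eps\|K_{>r}^{1/2}v\|^2\right|
\le\frac{C}{\lambda_{r+1}^2}\sup F^2\,\|B\|^2 ,
\end{equation}
with $C$ independent of $r$. Choose $F=G\cdot\chi(\cK)$, where $G$ is a compactly supported function on a fixed $\Gamma_{r_0}$ and $\chi\in C_0^\infty(\mathbb R)$. The second term in (\ref{defect}) is non-negative. Letting $r\to\infty$, we find by dominated convergence that $\int G^2\chi(\cK)^2c\,\Tr(B\rho B^\dagger)d\mu\le0$. Since $G$, $\chi$ and $B$ are arbitrary,
\begin{equation}
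\kappa:=-c\ge0\qquad\mbox{$\mu$-almost everywhere.}
\end{equation}
Moreover, (\ref{defect}) identifies $M\kappa$ as the energy that escapes to infinitely high modes. The quantity $\kappa$ is conserved by the flow, and (\ref{c}) takes the form of the Friedmann equation,
\begin{equation}\label{fried}
\frac{\dot a^2}{a^4}+\frac1{a^2}-\frac\Lambda3
=\frac2{a^4}\Big(\cK+\tfrac12m^2a^2\sum_kX_k^2+\kappa-ew\Big).
\end{equation}
So the escaped energy acts as radiation, whatever the mass of the field and the state of the high modes. This resembles Burnett's high-frequency limit in classical relativity \cite{Burnett}. The term $ew$ is the fluid associated with the reference frame \cite{Shest}.

\section{Derivation of the temporal Schr\"odinger equation}
By (\ref{loc}), the mean value of the left-hand side of (\ref{comm}) tends to zero. Together with (\ref{tail}) and (ii), this yields
\begin{equation}\label{key}
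\left|\int\Tr\big(\rho\,({\cal L}A)\circ\pi_r\big)\,d\mu\right|
\le\frac{C}{\lambda_{r+1}^2}\sup\|\partial_pA\| .
\end{equation}
The constant depends on a compact subset of $D$ that contains the projection of the support of $A$, but not on $r$. By truncation of the matrices, (\ref{key}) extends to symbols whose values are operators with Schwartz kernels.

Let $U_\sigma(z)$ be the propagator of the modes $J$ along the trajectory through $z$:
\begin{equation}\label{U}
i\frac{\partial U_\sigma}{\partial\sigma}=h_J\big(a(\phi_\sigma z)\big)U_\sigma,\qquad U_0=1 .
\end{equation}
Since $h_J$ is quadratic, $U_\sigma$ preserves the Schwartz space and depends smoothly on $z$. Take $A=G\cdot\chi(\cK)\,B$ on $\Gamma$, with $G$, $\chi$ and $B$ as above, and define
\[
A_\sigma(z)=U_\sigma(z)^\dagger A(\phi_\sigma z)U_\sigma(z).
\]
The relation $U_{\sigma+\tau}(z)=U_\sigma(\phi_\tau z)U_\tau(z)$ shows that $\partial_\sigma A_\sigma={\cal L}A_\sigma$ on every $\Gamma_r$. There is a $\sigma_0>0$, depending only on the bounds on $t,a,p,e,\cK$ in the support of $A$, with the following properties for $|\sigma|\le\sigma_0$. The functions $A_\sigma$ are supported over one compact subset of $D$, their restrictions to $\Gamma_r$ have compact support, and $\sup_\Gamma\|\partial_pA_\sigma\|$ is bounded. All of this follows from the properties of the flow stated after (\ref{flow}). We may therefore integrate (\ref{key}) over $\sigma$:
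\[
\left|\int\Tr\big(\rho\,(A_\sigma-A)\circ\pi_r\big)\,d\mu\right|\le\frac{C'}{\lambda_{r+1}^2},
\]
with $C'$ independent of $r$. As $r\to\infty$, $\pi_rz\to z$ in $\Gamma$, and dominated convergence gives
\begin{equation}
\int\Tr(\rho A_\sigma)\,d\mu=\int\Tr(\rho A)\,d\mu .
\end{equation}
The functions $A$ determine an operator-valued measure on $\Gamma$. Hence $\phi_\sigma$ maps the measure $U_\sigma\rho\,U_\sigma^\dagger\,\mu$ to $\rho\,\mu$. Taking the trace, we see that $\mu$ is invariant, and then that the densities agree. Any compact piece of a trajectory in $D$ is covered by finitely many such steps. We have proved the following.

\medskip\noindent
{\bf Theorem 1.} {\em In each of the three approaches, and for any $\Lambda$, $m$, $f$ and finite $J$, every admissible sequence of solutions has a subsequence with a limit of the form (\ref{lim}). The measure $\mu$ is concentrated on solutions of the Friedmann equation (\ref{fried}) with $\kappa\ge0$. It is invariant under the flow (\ref{flow}) as long as the trajectories stay in $D$. For every $\sigma$ and almost every $z$ whose trajectory stays in $D$ between $0$ and $\sigma$, one has $\rho(\phi_\sigma z)=U_\sigma(z)\rho(z)U_\sigma(z)^\dagger$. That is, along the trajectories
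\begin{equation}\label{vN}
i\frac{d\rho}{d\eta}=[h_J(a(\eta)),\rho].
\end{equation}
If the mean occupation numbers of the modes $J$ are locally bounded, the projection of $\mu$ on $D$ is the limit of $\|u\|^2dt\,da$.}

\medskip
The parameter $\eta$ has thus turned out to be the conformal time of the classical geometry. Turning points required no special treatment. Real solutions and superpositions of many branches are included.

If $\hat eu\to0$ locally in $L^2$, as is trivially true for the Wheeler--DeWitt equation, then $e=0$ almost everywhere. The gauge then enters (\ref{flow}) and (\ref{vN}) only through $\dot t=w$, which merely labels the instants of time.

Theorem 1 also explains the imaginary action found in \cite{AKS}. Let $m=\Lambda=0$ and $e=0$, and let the energy of matter be $o(M)$. Then $\cK=\kappa=0$, and (\ref{fried}) requires $p^2+a^2=0$, which is impossible for $a>0$. Hence $\mu=0$, and no such state has a classical limit with time. In that model, real time appears only when the energy of matter is of order $M$, so that its back reaction enters the leading order.

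\section{Exact solutions with a prescribed classical limit}
It remains to see whether the description in Theorem 1 can be narrowed. We show that it cannot for the Wheeler--DeWitt equation with $\Lambda\le0$. Let $I=(a_1,a_2)$, with $0<a_1<a_2<\infty$, and $D=\mathbb R\times I$. All functions in this section are independent of $t$, and $n$ is fixed until the last step.

An approximate solution is easy to write down. The difficulty is to correct it to an exact one, because the Cauchy problem in $a$ has solutions that grow exponentially with $M$. We avoid this problem by a positive commutator estimate and duality, as in the theory of local solvability.

Write $2\cP=\eps^2\partial_a^2+Q$, where $Q=2\eps K+m^2a^2\eps\Phi-a^2+\Lambda a^4/3+\eps^2q$. Let $v(a)$ be smooth, compactly supported in $I$, with values in the Schwartz space. For $0<\delta<1$ put
\[
{\cal G}=\frac1a\Big(\eps^2\|v'\|^2+\langle v,Qv\rangle\Big)+\frac{1-\delta}{a^2}\,\eps^2\,{\rm Re}\langle v,v'\rangle .
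\]
Differentiation gives
\begin{equation}\label{mult}
\begin{split}
-a^2{\cal G}'={}&\delta\eps^2\|v'\|^2+\big\langle v,\big((2-\delta)Q-aQ'\big)v\big\rangle
+\frac{2(1-\delta)}a\,\eps^2\,{\rm Re}\langle v,v'\rangle\\
&-{\rm Re}\big\langle4av'+2(1-\delta)v,\cP v\big\rangle ,
\end{split}
\end{equation}
where
\[
(2-\delta)Q-aQ'=2(2-\delta)\eps K-\delta m^2a^2\eps\Phi+\delta a^2-\tfrac13(2+\delta)\Lambda a^4+\cO(\eps^2).
\]
Choose $\delta$ so that $\delta m^2a_2^2\le\frac12$. By (\ref{tail}) with $r=0$, and since $\Lambda\le0$, the last operator exceeds $\eps K+\delta a_1^2/2$ for small $\eps$. Divide (\ref{mult}) by $a^2$ and integrate over $I$. With the norms now including this integration, we get
\[
\|\eps v'\|^2+\|v\|_0^2\le C\eps^{-1}\big(\|\eps v'\|+\|v\|\big)\|\cP v\| ,
\]
and therefore
\begin{equation}\label{apr}
\eps\|v\|_0\le C\|\cP v\| .
\end{equation}

Let $W=(R+\eps K)^{1/2}$ with $R\ge1$. The operators $b_k^2$ and $b_k^{\dagger2}$ shift $K$ by $\mp2\lambda_k$, which changes $W$ by a relative amount $\cO\big(\eps/(R+\eps K)\big)$. Consequently,
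\[
\|(W^{-1}\cP W-\cP)v\|\le C\eps\left\|\frac{\eps K+\eps}{R+\eps K}\,v\right\|\le C'\eps R^{-1/2}\|v\|_0 .
\]
For a large fixed $R$, the estimate (\ref{apr}) therefore holds with $W^{-1}\cP W$ in place of $\cP$. Replacing $v$ by $W^{-1}v$, we obtain $\eps\|v\|\le C\|W^{-1}\cP v\|$.

For any $F\in L^2$, the functional $W^{-1}\cP v\mapsto\langle F,v\rangle$ is thus bounded by $C\|F\|/\eps$. By the Hahn--Banach and Riesz theorems it is represented by a vector $\xi\in L^2$, and $y=W^{-1}\xi$ satisfies
\begin{equation}\label{solv}
\cP y=F\quad\mbox{in }I,\qquad \|y\|_0+\|\hat py\|\le C\eps^{-1}\|F\| .
\end{equation}
The bound on $\hat py$ follows by interpolation between the bounds on $Wy$ and on $\eps^2W^{-1}y''=W^{-1}(2F-Qy)$.

Now take a maximal solution $z(\eta)$ of (\ref{flow}) in $a>0$, with $e=0$ and $\kappa\ge0$. From (\ref{flow}), (\ref{fried}) and $\sum X_k^2\le2\cK$, we find
\begin{equation}\label{ray}
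\frac d{d\eta}\,\frac pa=\frac{2(\cK+\kappa)}{a^2}-\frac{\Lambda a^2}3\ge\frac1{1+m^2a^2}.
\end{equation}
So $\ln a$ is concave, and uniformly so while $a$ is bounded. The solution can be continued as long as $a$ stays in a compact subset of $(0,\infty)$, since the field equations are linear. It follows that $a$ tends to $0$ or $\infty$ at both ends of the history. Choose a compactly supported function $\chi(\eta)$ that equals $1$ near the compact set on which $a(\eta)\in\bar I$. Let $\psi(\eta)$ be a normalized solution of $i\dot\psi=h_J(a(\eta))\psi$.

Suppose first that $\kappa=0$, that only modes with $k\le n$ are excited, and that $\psi$ is a Schwartz function. We superpose wave packets \cite{Hepp,Hag} along the trajectory, as in \cite{PU}. Translate the operators $a,\hat p,\hat X_k,\hat Y_k$ by $z(\eta)$ and rescale their deviations by $\sqrt\eps$. On Schwartz functions, Taylor's formula gives
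\[
\cP=\sqrt\eps\,\ell_\eta+\eps\big(H^{(2)}_\eta+h_J(a(\eta))\big)+\cO(\eps^{3/2}),
\]
where $\ell_\eta$ is linear and $H^{(2)}_\eta$ is quadratic in the deviations, up to a constant. Let $\gamma_\eta$ be a centred Gaussian evolving with $H_\eta^{(2)}$. Let $\varphi(\eta)$ be the state $\gamma_\eta\otimes\psi(\eta)$ in the original variables, multiplied by the classical phase. The motion of the centre compensates the term $\ell_\eta$, and $(i\eps\partial_\eta-\cP)\varphi=\cO(\eps^{3/2})$ in norm. Put
\[
\tilde u=\eps^{-1/4}\int\chi(\eta)\varphi(\eta)\,d\eta,
\qquad\mbox{so that}\qquad
\cP\tilde u=-i\eps^{3/4}\int\dot\chi\,\varphi\,d\eta+\cO(\eps^{5/4}).
\]
The last integral is $\cO(\eps^\infty)$ on $I$, by the choice of $\chi$. According to (\ref{solv}), there is an exact solution $u=\tilde u-y$ with $y=\cO(\eps^{1/4})$ in the norm (\ref{adm}).

To find its limit, note that the curve $z(\eta)$ is embedded, by (\ref{ray}). Hence $\langle\varphi(\eta),\Op(A)\varphi(\eta+\sqrt\eps\,s)\rangle$ decreases faster than any power of $s$, uniformly in $\eps$. For fixed $s$ it tends to
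\[
\langle\psi(\eta),A(z(\eta))\psi(\eta)\rangle\,\langle\gamma_\eta,e^{-is\ell_\eta}\gamma_\eta\rangle .
\]
The integral of the second factor over $s$ is $\sqrt{2\pi}/\|\ell_\eta\gamma_\eta\|$. It does not depend on $\eta$, because $\ell_\eta$ is the differential of the conserved function $c$ and is therefore conserved by the linearized evolution. After a constant rescaling of $u$,
\begin{equation}\label{hist}
\langle A\rangle\to\int dt\int d\eta\;\big\langle\psi(\eta),A\big(t,0,a(\eta),p(\eta),X(\eta),Y(\eta)\big)\psi(\eta)\big\rangle .
\end{equation}
The same calculation with polynomial symbols bounds the integral (\ref{adm}) by the corresponding classical integral, up to $o(1)$.

For a general history, take the initial point $\pi_rz(0)$ and give the mode $r+1$ the momentum $Y_{r+1}=\sqrt{-2c_r(z(0))}$. This is real, since $c_r\le c\le0$, and it makes $c$ vanish. Approximate $\psi(0)$ by Schwartz functions. The energy of the added mode stays bounded on the support of $\chi$, so $X_{r+1}=\cO(\lambda_{r+1}^{-1})$ and its contribution to $\dot p$ is $\cO(\lambda_{r+1}^{-2})$. By Gronwall's inequality, $a$, $p$, the first $r$ modes and $\psi$ converge uniformly to those of the given history, with bounded $\cK$. The same $\chi$ can then be used for all large $r$.

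Finally, take $n=r+1$ and choose $\eps$ for each $r$ so small that $\eps\ln n<1/r$, that the error in the bound on (\ref{adm}) is below $1$, and that the error in (\ref{hist}) is below $1/r$ for the first $r$ members of a countable dense set of test observables. This gives the following result.

\medskip\noindent
{\bf Theorem 2.} {\em Let $\Lambda\le0$. Take any maximal classical history with $e=0$ and $\kappa\ge0$, and any normalized solution $\psi(\eta)$ of the Schr\"odinger equation for the modes $J$ along it. On every interval $I$ as above, there is an admissible sequence of exact solutions of the Wheeler--DeWitt equation whose limit is (\ref{hist}).}

\section{Quantum gravitational corrections to the Schr\"odinger equation}
We return to arbitrary $\Lambda$ and go to the next order. As in \cite{KS,MM,AKS}, the background is now fixed, and we keep a fixed finite number $n$ of modes, all of them quantum. We allow the background to contain radiation, in the form of additional massless modes in an eigenstate of energy $M\kappa$. For $m=0$ these can be the remaining modes of the same field. A bounded deviation of their energy from $M\kappa$ can be included in $h$ as a constant. With $\hat E=i\partial_t$,
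\begin{equation}
\cP=\Op(c_0)+\eps g(a)+\tfrac12\eps^2q,\qquad
c_0=\kappa-\tfrac12p^2-V,\qquad g=h-w\hat E .
\end{equation}
Here $t$ is treated as one of the quantum variables. Test observables are finite sums of operators $F(a,p)\,|\varphi\rangle\langle\varphi'|$, where $F\in C_0^\infty$ is supported in $a>0$ and $\varphi,\varphi'\in C_0^\infty(\mathbb R_t)\otimes{\cal S}(\mathbb R^n)$. Multiplication by $g$ preserves this class. We assume only that $u$ is locally bounded in $L^2$. This suffices for (\ref{loc}), since the derivative in $[\cP,\zeta]$ can be transferred to $\Op(A)$.

Write $A\bullet B=\frac12(AB+BA)$. By (\ref{loc}), the commutator and the anticommutator of $\cP$ with $\Op(A)$ have negligible mean values. Expanding them by (i), we get
\begin{align}
\big\langle\{c_0,A\}+i[g,A]-\eps\,g'\bullet\partial_pA\big\rangle&=\cO(\eps^2),\label{I}\\
\big\langle c_0A+\eps\,g\bullet A\big\rangle&=\cO(\eps^2).\label{II}
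\end{align}
The expression in (\ref{I}) is the quantum-classical bracket of \cite{Alek}. The function $q$ has dropped out of both relations. Applying (\ref{II}) repeatedly, we see that $\langle c_0A\rangle=\cO(\eps)$ and $\langle c_0^2A\rangle=\cO(\eps^2)$ for any $A$.

Consider an embedded arc $(a(\eta),p(\eta))$ of a non-stationary trajectory with $c_0=0$. It may contain turning points. A {\em clock} is any smooth function $T(a,p)$ near the arc that equals $\eta$ on it. Then $(T,c_0)$ are coordinates near the arc, and we define two functions $\alpha$ and $\beta$ by
\begin{equation}\label{ab}
a=a(T)+\alpha(T)\,c_0+\cO(c_0^2),\qquad
\{c_0,T\}=1+\beta(T)\,c_0+\cO(c_0^2).
\end{equation}
On the arc, $\partial_pT=-\{a,T\}=-\alpha$. Also $g=g_0+c_0g_1+\cO(c_0^2)$, where $g_0=g(a(T))$ and $g_1=\alpha g'(a(T))$.

Let $\chi(c_0)$ be a narrow cutoff equal to $1$ near $c_0=0$. We define the state of matter at the clock reading $\eta$ as the flux through the surface $T=\eta$:
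\begin{equation}\label{flux}
\int\Tr\big(\varrho(\eta)A(\eta)\big)\,d\eta
=\big\langle\chi(c_0)\,\{c_0+\eps g,T\}\bullet A(T)\big\rangle .
\end{equation}
Here $A(\eta)$ is smooth and compactly supported, so $\varrho$ is a distribution in $\eta$. It is Hermitian and, by (ii), non-negative in the limit. The bracket in (\ref{flux}) is the rate of the clock, that is, the Faddeev--Popov factor used in \cite{Barv,Chat}.

Denote $\langle\chi(c_0)A(T)\rangle$ by $\langle\!\langle A\rangle\!\rangle$, and put $s=g_1-\beta g_0$. By (\ref{II}), a factor $c_0$ inside a mean value can be replaced by $-\eps g_0\bullet$, with an error $\cO(\eps^2)$. Therefore
\begin{equation}\label{flux2}
\int\Tr(\varrho A)\,d\eta=\langle\!\langle A+\eps s\bullet A\rangle\!\rangle+\cO(\eps^2).
\end{equation}
Now substitute $\chi(c_0)A(T)$ into (\ref{I}). The term with $\chi'$ contains a factor $\eps$ and vanishes near $c_0=0$, so it is $\cO(\eps^2)$. The remaining terms are
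\[
\big\langle\chi\,\big((1+\beta c_0)\dot A+i[g_0+c_0g_1,A]+\eps g_1\bullet\dot A\big)\big\rangle=\cO(\eps^2),
\]
and the same replacement gives
\begin{equation}\label{I2}
\big\langle\!\big\langle\dot A+\eps s\bullet\dot A+i[g_0,A]-i\eps\,g_0\bullet[g_1,A]\big\rangle\!\big\rangle=\cO(\eps^2).
\end{equation}
Let $H_1=\frac12\beta g_0^2-g_0\bullet g_1$. A commutator is a derivation of the product $\bullet$, hence
\[
[H_1,A]=-g_0\bullet[g_1,A]-s\bullet[g_0,A].
\]
Thus the argument in (\ref{I2}) equals $B+\eps s\bullet B$ up to $\cO(\eps^2)$, where $B=\dot A+i[g_0+\eps H_1,A]$. By (\ref{flux2}), $\int\Tr(\varrho B)d\eta=\cO(\eps^2)$. Since $g_0\bullet g_1=\frac12\alpha\,\partial_a(g^2)$, we arrive at the required equation.

\medskip\noindent
{\bf Theorem 3.} {\em In the setting of this section, for every sequence of solutions that is locally bounded in $L^2$, every gauge and every clock,
\begin{equation}\label{main}
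i\frac{d\varrho}{d\eta}=[H,\varrho]+\cO\!\left(\frac1{M^2}\right),\qquad
H=g+\frac1{2M}\left(\beta-\alpha\frac\partial{\partial a}\right)g^2 ,
\end{equation}
where $g=h-w\hat E$ and $H$ is evaluated at $a=a(\eta)$. The remainder is understood in the following sense: for each test function $A(\eta)$,
\[
\Big|\int\Tr\varrho\,(\dot A+i[H,A])\,d\eta\Big|\le C_AM^{-2},
\]
and $C_A$ depends on the solutions only through their local $L^2$ bound.}

\medskip
We first compare the three approaches. The operator $\hat E$ commutes with $\cP$, so we may consider solutions with a definite bounded frame energy $E$. For $E=0$ we have $g=h$, and (\ref{main}) contains neither the gauge nor the ordering. All three approaches then give the same equation. For $E\ne0$, apart from multiples of the identity, $H$ acquires the single term
\begin{equation}\label{Eterm}
-\frac EM\left(\beta-\alpha\frac\partial{\partial a}\right)(wh).
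\end{equation}
This term is a classical effect. Indeed, the fluid in (\ref{fried}) with $e=\eps E$ moves the trajectory to $c_0=\eps Ew$. By (\ref{ab}), it shifts $a$ by $\eps Ew\alpha$ and changes the rate of the clock to $1+\eps E(\beta w-\alpha w')$. The first-order change of $h(a)$ divided by this rate is exactly (\ref{Eterm}).

Next we consider the choice of the clock, for $E=0$. WKB time is a function of $a$ alone. For this clock $\alpha=0$ and $\{c_0,T\}=\big(1-2c_0/p(T)^2\big)^{1/2}$, so that $\beta=-1/p^2$ and
\[
H=h-\frac{h^2}{2Mp^2}.
\]
This is the Hermitian correction of \cite{KS,CK,Chat}, which is now proved for arbitrary states. It diverges at $p=0$, where $a$ ceases to be a clock. A regular clock exists on any arc. For example, if $\Lambda=0$ and $\kappa>0$, define $T$ by
\[
a=\sqrt{2(\kappa-c_0)}\,\sin T,\qquad p=-\sqrt{2(\kappa-c_0)}\,\cos T .
\]
Then $\beta=0$ and $\alpha=-\sin\eta/\sqrt{2\kappa}$, and
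\begin{equation}\label{closed}
H=h+\frac{m^2\sin^2\eta}{2M}\,(h\Phi+\Phi h),\qquad0<\eta<\pi .
\end{equation}
This holds through the whole expansion and recollapse.

Any two clocks are related by $T\to T+\sigma(T)c_0+\cO(c_0^2)$. Under this change $\beta\to\beta+\dot\sigma$ and $\alpha\to\alpha-\sigma\dot a$, so $H$ changes by $\frac1{2M}\frac d{d\eta}(\sigma g^2)$. To the order considered, this is the effect of the unitary transformation $\exp(-i\sigma g^2/2M)$. For the massless field of \cite{AKS}, the correction in (\ref{closed}) vanishes. Hence, in that model with radiation, the entire correction of order $1/M$ to the Wheeler--DeWitt evolution of matter is due to the choice of the clock.

\section{Discussion and conclusions}
We have shown that, in this model, the appearance of time does not depend on a special form of the wave function. The derivation uses the constraint, the norm (\ref{adm}) and the limit $M\to\infty$. It does not introduce a classical spacetime, slow and fast motions, or decoherence beforehand. The classical histories, their back reaction and the Schr\"odinger equation are consequences of the constraint. This removes the restriction to WKB states criticized in \cite{Barbour,Anas}, and the appeal to time scales criticized in \cite{CC}. It does not settle how the measure $\mu$ should be interpreted, and it selects neither a state of the Universe nor an arrow of time.

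The differences between the corrected equations in \cite{AKS} concern auxiliary factors of the wave function, which are defined differently in each approach. They disappear when the state of matter is defined by the same flux through the same clock. In the order $1/M$, the dynamics of matter can distinguish the three approaches only through the classical fluid carried by the reference frame.

The results have definite limits. The geometry is isotropic, so (\ref{flow}) and (\ref{fried}) contain only the spatial average of the Einstein equations. Theorem 1 gives no rate of convergence and says nothing about the singularity $a=0$. Theorem 2 is proved for $\Lambda\le0$ and for suitably chosen cutoffs. For $\Lambda>0$ there are trapped trajectories, and we do not know which measures on them occur. Theorem 3 concerns a fixed number of quantum modes and a background without a macroscopic massive field. Its extension to infinitely many massive modes requires a renormalization of $h^2$, which we have not attempted.

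\end{document}
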